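\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\FU}{\mathbb{F}U}
\newcommand*{\FO}{\mathbb{F}O}
\newcommand*{\KH}{\mathbb{K}}
\newcommand*{\LH}{\mathbb{L}}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\TI}{\mathcal{TI}}
\newcommand*{\Irr}{\mathsf{Irr}}
\newcommand*{\red}{\mathsf{r}}
\newcommand*{\full}{\mathsf{f}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Toeplitz extensions and free quantum groups]{Toeplitz extensions and the Baum-Connes
conjecture for free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

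\begin{abstract}
We give a short proof of the theorem of Vergnioux and Voigt that free quantum groups have the strong
Baum-Connes property. Like the original proof, it starts from Voigt's work on free orthogonal quantum
groups. Free products are treated by writing the quotient map of an equivariant Toeplitz extension as
a sum of three quasihomomorphisms. Free unitary quantum groups are treated by means of an embedding of
index two into a free product with $\Z/2$. We also give a direct derivation of the
Pimsner-Voiculescu sequence.
\end{abstract}

\maketitle

\section{Introduction}

Pimsner and Voiculescu computed the $K$-theory of reduced crossed products by free groups with the help
of a Toeplitz extension \cite{PV}. Cuntz showed that a rotation homotopy suffices for the full group
$C^*$-algebras, and he linked the full and reduced computations through $K$-amenability
\cite{Cuntzfree}, \cite{Cuntzkam}. Today these results are seen as consequences of the strong
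Baum-Connes property of free groups.

Vergnioux and Voigt \cite{VV} extended this picture to the free quantum groups
\begin{equation} \label{freeqg}
G = \FU(P_1) * \cdots * \FU(P_k) * \FO(Q_1) * \cdots * \FO(Q_l),
\end{equation}
where $P_i \in GL_{m_i}(\C)$ with $m_i > 1$, and $Q_j \in GL_{n_j}(\C)$ with $n_j > 2$ and
$Q_j \overline{Q_j} = \pm 1$. Their main result, theorem 6.9 in \cite{VV}, states that the Kasparov
category $KK^G$ is generated by the algebras induced from the trivial subgroup. This is the strong
Baum-Connes property, in the formulation of Meyer and Nest \cite{MNtri}, \cite{Meyer}. Our aim is to
give a simpler proof of this theorem under the same hypotheses.

The proof in \cite{VV} takes the orthogonal case from \cite{Voigt} and establishes two permanence
properties. For free products it develops quantum homogeneous spaces and induced algebras. It then
constructs Dirac and dual Dirac elements for a quantum tree, following \cite{KS} but equivariantly for
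the Drinfeld double. It shows that the Dirac element is invertible, using the universal coefficient
theorem, and it introduces coefficients by braided tensor products. For the unitary factors it develops
a theory of divisible quantum subgroups, and it deduces from the fusion rules that
$\FU(Q) \subset \FO(Q) * \Z$ is divisible. We keep the starting point, but we use none of these
constructions.

Let us describe the argument. The strong Baum-Connes property says that a $G$-$C^*$-algebra $A$ which
vanishes in $KK$ also vanishes in $KK^G$. By Baaj-Skandalis duality we may test the latter on the
crossed product $B = G \ltimes_\red A$ with its dual coaction. If $G = G_0 * G_1$, then $B$ has an
equivariant Toeplitz extension $\pi: \T \to B$ whose kernel is Morita equivalent to $A \oplus A$. We show
that the class of $\pi$ is a sum of three terms, which factor through $G_0 \ltimes_\red A$,
$G_1 \ltimes_\red A$ and $A$. If these three algebras vanish, then $\pi$ is both invertible and zero, so
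$B$ vanishes too.

This reasoning allows $G_0$ and $G_1$ to have torsion, and that is what simplifies the unitary case. We
replace $\Z$ by $\Z/2$ and observe that
$$
\FO(Q) * \Z/2 \cong \FU(Q) \rtimes \Z/2.
$$
Induction from $\FU(Q)$ to this quantum group is just the passage from $A$ to $A \oplus A$.

Besides general facts on quantum groups and equivariant $KK$-theory, the proof uses the results quoted
in theorem \ref{inputs}. They concern the orthogonal case and monoidal equivalence. We do not reprove
them, and all of them are inputs to \cite{VV} as well. No result proved in \cite{VV} is used.

Several ingredients have a history. The modules and the rotation in lemma \ref{rotation} go back to
Cuntz \cite{Cuntzfree}, Julg and Valette \cite{JV} and Vergnioux \cite{Vergnioux}. Versions of this
rotation occur in \cite{VV}, and in the work of Hasegawa \cite{Hasegawa1} and Fima and Germain \cite{FG}
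on amalgamated free products. Toeplitz extensions for free products appear in \cite{PV} and
\cite{Lance}. Closest to section \ref{sectoeplitz} are the nonequivariant exact sequences of \cite{FG},
and Hasegawa's derivation of them from a Cuntz-Pimsner algebra \cite{Hasegawa2}. We need equivariance for
the dual coaction, but much less than an exact sequence, and we do not rely on these papers. Lemma
\ref{indextwo} is a variant of Banica's embedding into $\FO(Q) * \Z$ \cite{BanicaU}. Free
complexifications by finite cyclic groups were studied by Tarrago and Weber \cite{TW}. Our contribution
is the formula in proposition \ref{threeterms} and its combination with the embedding of index two.

The paper is organized as follows. Section \ref{secprelim} fixes conventions. Section \ref{sectoeplitz}
treats free products, and section \ref{secbc} contains the proof of the main theorem. In section
\ref{seck} we derive the consequences for $K$-theory.

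We write $\LH(\E)$ and $\KH(\E)$ for the adjointable and the compact operators on a Hilbert module $\E$.
The symbol $\odot$ stands for the algebraic tensor product, and tensor products of $C^*$-algebras are
minimal. Objects of Kasparov categories are separable, and $g \circ f$ denotes the Kasparov product of
$f$ followed by $g$.

\section{Preliminaries on quantum groups and $KK$-theory} \label{secprelim}

In this section we list the general facts that will be used. References are \cite{BS} and \cite{NV}.

Let $G$ be a discrete quantum group. Its Hopf $*$-algebra $\C[G]$ is the direct sum of the coefficient
spaces $\C[G]_w$ of the irreducible corepresentations $w \in \Irr(G)$. The trivial corepresentation is
denoted by $\epsilon$. The Haar state $h$ is faithful on $C^*_\red(G)$. A quantum subgroup $H \subset G$
is given by a Hopf $*$-subalgebra $\C[H] \subset \C[G]$, and then $C^*_\red(H) \subset C^*_\red(G)$.

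The Hopf $*$-algebra of $G_0 * G_1$ is the unital free product of $\C[G_0]$ and $\C[G_1]$. By
\cite{Wang}, its irreducible corepresentations are the alternating words in the nontrivial elements of
$\Irr(G_0)$ and $\Irr(G_1)$, where a word stands for the tensor product of its letters.

\begin{definition}[\cite{Wang}, \cite{vDW}]
Let $Q \in GL_n(\C)$. The $*$-algebra $\C[\FU(Q)]$ is universal for an $n \times n$-matrix $u$ such that
$u$ and $Q \overline{u} Q^{-1}$ are unitary, where $\overline{u} = (u_{ij}^*)$. If
$Q \overline{Q} = \pm 1$, then $\C[\FO(Q)]$ is universal for a unitary matrix $v$ with
$v = Q \overline{v} Q^{-1}$. The comultiplications are those for which $u$ and $v$ are corepresentations.
\end{definition}

A $G$-$C^*$-algebra is a $C^*$-algebra $A$ with a continuous coaction of $C_0(G)$. Equivalently, $A$ is
a unital left $\C[G]$-module such that
\begin{equation} \label{modulealgebra}
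x \cdot (ab) = (x_{(1)} \cdot a)(x_{(2)} \cdot b), \qquad (x \cdot a)^* = S(x)^* \cdot a^*.
\end{equation}
Indeed, these conditions say that $\alpha_s(a) = (s_{ij} \cdot a)$ defines a $*$-homomorphism
$\alpha_s: A \to M_n(A)$ for every unitary corepresentation $s \in M_n(\C[G])$. The maps $\alpha_s$ for
irreducible $s$ are the matrix blocks of the coaction.

A $\hat{G}$-$C^*$-algebra is a $C^*$-algebra $D$ with an injective continuous coaction
$\delta: D \to D \otimes C^*_\red(G)$. An equivariant Hilbert $D$-module $\E$ carries a compatible
coaction $\delta_\E: \E \to \E \otimes C^*_\red(G)$, which is automatically isometric. A representation
$\phi: C \to \LH(\E)$ of a $\hat{G}$-$C^*$-algebra is equivariant if
\begin{equation} \label{equivariant}
\delta_\E(\phi(c)\xi) = (\phi \otimes \id)(\delta(c))\, \delta_\E(\xi) \qquad (c \in C,\ \xi \in \E).
\end{equation}

Let $A$ be a $G$-$C^*$-algebra. The full crossed product $G \ltimes_\full A$ is the enveloping
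$C^*$-algebra of $A \odot \C[G]$ with the relation
\begin{equation} \label{covariance}
xa = (x_{(1)} \cdot a) x_{(2)}.
\end{equation}
It has the dual coaction $\delta(ax) = a x_{(1)} \otimes x_{(2)}$, with second leg in $C^*_\red(G)$, and
the conditional expectation $E = (\id \otimes h)\delta$ onto $A$. Let $X$ be the completion of
$A \odot \C[G]$ for the $A$-valued inner product $E(b^* c)$, and let $\lambda$ be the representation on
$X$ by left multiplication. The reduced crossed product $G \ltimes_\red A$ is the image of $\lambda$.
Since $h$ is faithful, the ideal $\ker(\delta)$ consists of all $b$ with $E(b^* b) = 0$. Hence
$\ker(\delta) = \ker(\lambda)$, that is,
\begin{equation} \label{fell}
G \ltimes_\red A = (G \ltimes_\full A)/\ker(\delta).
\end{equation}
This is a $\hat{G}$-$C^*$-algebra. If $A$ is given the trivial coaction of $C^*_\red(G)$, then $\delta$
makes $X$ an equivariant Hilbert $A$-module, and $\lambda$ is equivariant. Moreover $X$ is the orthogonal
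sum of the closures $X(w)$ of the spaces $A\, \C[G]_w = \C[G]_w A$, and each $X(w)$ is invariant under
the coaction.

We use three properties of the triangulated categories $KK^G$ and $KK^{\hat{G}}$.
\begin{itemize}
\item[a)] (Baaj-Skandalis duality.) The functor $A \mapsto G \ltimes_\red A$ is an equivalence
$KK^G \to KK^{\hat{G}}$. The crossed product by $\hat{G}$ is an inverse.
\item[b)] A quantum subgroup $H \subset G$ yields additive functors $KK^G \to KK^H$ and
$KK^{\hat{H}} \to KK^{\hat{G}}$. The first is restriction, and the second composes coactions with the
inclusion $C^*_\red(H) \subset C^*_\red(G)$.
\item[c)] Equivariant Morita equivalences are invertible. An extension with an equivariant completely
positive contractive section defines an exact triangle.
\end{itemize}

Finally, let $\phi, \psi: C \to \LH(\E)$ be equivariant representations, possibly degenerate, on a
countably generated equivariant Hilbert $D$-module. We write $\phi \equiv \psi$ if $\phi(c) - \psi(c)$ is
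compact for all $c$. Such a pair is called a quasihomomorphism, and it defines a class
$[\phi, \psi] \in KK^{\hat{G}}(C, D)$. This class is additive for direct sums, homotopy invariant, and
natural in $C$ and $D$. We have $[\phi, \phi] = 0$, and if $\phi \equiv \psi \equiv \chi$ then
\begin{equation} \label{chain}
[\phi, \psi] + [\psi, \chi] = [\phi, \chi].
\end{equation}
To see this, rotate $\psi \oplus \chi$ into $\chi \oplus \psi$ in the pair
$(\phi \oplus \psi, \psi \oplus \chi)$.

\section{The Toeplitz extension of a free product} \label{sectoeplitz}

In this section $G = G_0 * G_1$ is a free product of arbitrary discrete quantum groups and $A$ is a
separable $G$-$C^*$-algebra. We put
$$
B = G \ltimes_\red A, \qquad B_i = G_i \ltimes_\red A.
$$
The canonical maps $j_i: B_i \to B$ preserve the faithful expectations onto $A$, so they are injective.
We regard $A$, $B_0$ and $B_1$ as $\hat{G}$-$C^*$-subalgebras of $B$, and we write $\iota: A \to B$ for
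the inclusion. Note that $B_0$ and $B_1$ generate $B$, and that $A$ contains an approximate unit for $B$.

Our first observation is that $B$ behaves like a full free product as far as equivariant
representations are concerned.

\begin{lemma} \label{gluing}
Let $\phi_i: B_i \to \LH(\E)$ for $i = 0,1$ be nondegenerate equivariant representations which agree on
$A$. Then they extend to a unique equivariant representation $\phi$ of $B$.
\end{lemma}
\proof On multipliers, $\phi_i$ gives a unital $*$-representation of $\C[G_i]$. These two representations
combine to a representation of $\C[G]$. Relation \eqref{covariance} holds for $x \in \C[G_0]$ and for
$x \in \C[G_1]$, and it passes to products. We thus obtain a representation $\phi$ of
$G \ltimes_\full A$. It satisfies \eqref{equivariant}, because it does so on generators. If
$\delta(b) = 0$, then \eqref{equivariant} and the injectivity of $\delta_\E$ give $\phi(b) = 0$. By
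\eqref{fell} the representation $\phi$ factors through $B$. \qed

\medskip
Let $X_i \subset X$ be the orthogonal sum of the modules $X(w)$ over all nonempty words $w$ whose last
letter does \emph{not} belong to $\Irr(G_i)$. Then
$$
X = A \oplus X_0 \oplus X_1, \qquad \text{and we put} \qquad V_i = A \oplus X_i.
$$
Tensoring such a word $w$ on the left by a corepresentation of $G_i$ never affects its last letter. So
$\lambda(B_i)$ preserves $X_i$, and hence also the complement $V_{1-i}$ of $X_i$. In other words,
\begin{equation} \label{invariance}
X_i \text{ is } B_i\text{-invariant}, \qquad V_i \text{ is } B_{1-i}\text{-invariant}.
\end{equation}

Let us write $m$ for the action of a $C^*$-algebra on itself by left multiplication. By
\eqref{invariance} and lemma \ref{gluing} there is an equivariant representation $\lambda_i$ of $B$ on
the Hilbert $B_i$-module
$$
V_i \otimes_A B_i = B_i \oplus (X_i \otimes_A B_i)
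$$
in which $B_i$ acts by $m \oplus (\lambda|_{X_i} \otimes 1)$ and $B_{1-i}$ acts by
$\lambda|_{V_i} \otimes 1$. For classical groups this is the quasiregular representation associated with
$G/G_i$.

Now consider $Z = V_0 \oplus V_1$, and denote by $A_i$ the copy of $A$ inside $V_i$. We identify $X$ with
$A_1 \oplus X_0 \oplus X_1$, so that
$$
Z = A_0 \oplus X, \qquad Z \otimes_A B = B \oplus (X \otimes_A B).
$$
On $Z \otimes_A B$ we have three equivariant representations of $B$, namely
$$
\nu = (\lambda_0 \otimes_{B_0} 1) \oplus (\lambda_1 \otimes_{B_1} 1), \qquad
\mu = m \oplus (\lambda \otimes 1), \qquad \lambda' = 0 \oplus (\lambda \otimes 1).
$$

\begin{lemma} \label{rotation}
We have $\nu \equiv \lambda'$ and $[\nu, \lambda'] = \id$ in $KK^{\hat{G}}(B,B)$.
\end{lemma}
\proof Clearly $\mu \equiv \lambda'$ and $[\mu, \lambda'] = [m, 0] = \id$. Let us compare $\mu$ with
$\nu$, suppressing $\otimes_A B$ from the notation. In both representations $B_0$ acts by $m$ on $A_0$,
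and by $\lambda$ on $X_0$ and on $A_1 \oplus X_1$. The algebra $B_1$ acts by $\lambda$ on $X_1$ in both,
and on the remaining summands as follows:
$$
\mu: \quad m \text{ on } A_0, \quad \lambda \text{ on } A_1 \oplus X_0; \qquad \qquad
\nu: \quad m \text{ on } A_1, \quad \lambda \text{ on } A_0 \oplus X_0.
$$
So $\nu = \mu$ on $B_0$ and $\nu = R \mu R^*$ on $B_1$, where $R$ interchanges $A_0$ and $A_1$.

Choose a path $R_t$ from $1$ to $R$ consisting of scalar unitary $2 \times 2$-matrices on
$A_0 \oplus A_1$, extended by the identity. These operators commute with the coaction and with $\mu(A)$.
Lemma \ref{gluing}, applied over $C([0,1], B)$, gives a homotopy of equivariant representations $\nu_t$
from $\mu$ to $\nu$ with
$$
\nu_t|_{B_0} = \mu|_{B_0}, \qquad \nu_t|_{B_1} = R_t\, \mu|_{B_1} R_t^*.
$$
The operators $(R_t - 1)\mu(b)$ and $\mu(b)(R_t - 1)$ are compact for $b \in A$. Using an approximate
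unit from $A$, we see that they are compact for all $b \in B$. Hence $t \mapsto \nu_t(b) - \mu(b)$ is a
norm continuous path of compact operators for $b \in B_0 \cup B_1$, and therefore for all $b \in B$. Thus
$(\nu_t, \lambda')$ is a homotopy of quasihomomorphisms from $(\mu, \lambda')$ to $(\nu, \lambda')$. \qed

\medskip
We now construct the Toeplitz extension. Let $e$ and $p_i$ be the projections of $X$ onto $A$ and $V_i$.
The operators $e\lambda(b)$ and $\lambda(b)e$ are compact for $b \in A$, hence for all $b \in B$. By
\eqref{invariance}, $p_i$ commutes with $\lambda(B_{1-i})$, and $p_i - e$ commutes with $\lambda(B_i)$.
So $p_i$ commutes with $\lambda(B)$ modulo compact operators. It follows that the compression
$$
c_i: B \to \LH(V_i), \qquad c_i(b) = p_i \lambda(b) p_i
$$
is multiplicative modulo $\KH(V_i)$. We obtain a separable $C^*$-algebra
$$
\T = \{(b, T_0, T_1) \in B \oplus \LH(V_0) \oplus \LH(V_1) \mid T_i - c_i(b) \in \KH(V_i)
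\text{ for } i = 0,1\}.
$$
Let $\pi: \T \to B$ and $\tau_i: \T \to \LH(V_i)$ be the coordinate maps. Then we have an extension
\begin{equation} \label{toeplitz}
\xymatrix{
0 \ar[r] & \KH(V_0) \oplus \KH(V_1) \ar[r] & \T \ar[r]^{\pi} & B \ar[r] & 0
}
\end{equation}
with the completely positive contractive section $b \mapsto (b, c_0(b), c_1(b))$. The projections $p_i$
commute with the coaction on $X$, so the maps $c_i$ are equivariant. Consequently $\delta$ and the adjoint
coactions on $\LH(V_i)$ restrict to a continuous coaction on $\T$. The extension, its section and the
maps $\tau_i$ are equivariant for this coaction.

\begin{prop} \label{threeterms}
There are classes $\theta_i \in KK^{\hat{G}}(\T, B_i)$ and $\theta \in KK^{\hat{G}}(\T, A)$ such that
$$
[\pi] = j_0 \circ \theta_0 + j_1 \circ \theta_1 + \iota \circ \theta
$$
in $KK^{\hat{G}}(\T, B)$.
\end{prop}
\proof On the modules $V_i \otimes_A B_i$ and $Z$, respectively, we set
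$$
\theta_i = [\lambda_i \pi,\ \tau_i \otimes 1], \qquad
\theta = [\tau_0 \oplus \tau_1,\ 0 \oplus \lambda \pi].
$$
Let us check that these pairs are quasihomomorphisms.

Since $A \subset B_i$, compact operators on $V_i$ give compact operators on $V_i \otimes_A B_i$. For
$\theta_i$ it therefore suffices to show that $\lambda_i(b) - c_i(b) \otimes 1$ is compact for $b \in B$.
Both terms are multiplicative modulo compact operators, so we may assume $b \in B_0 \cup B_1$. For
$b \in B_{1-i}$ the difference is zero. For $b \in B_i$ it vanishes on $X_i \otimes_A B_i$, and on the
summand $B_i$ it is left multiplication by $b - E(b)$, which is compact.

For $\theta$, note that both $c_0(b) \oplus c_1(b)$ and $0 \oplus \lambda(b)$ agree, up to compact
operators, with the direct sum of the compressions of $\lambda(b)$ to $X_0$ and to $X_1$.

Now let $\tau = (\tau_0 \oplus \tau_1) \otimes 1$, acting on $Z \otimes_A B$. By naturality and
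additivity,
$$
j_0 \circ \theta_0 + j_1 \circ \theta_1 = [\nu \pi, \tau], \qquad
\iota \circ \theta = [\tau, \lambda' \pi].
$$
According to \eqref{chain} the sum of these classes is
$[\nu \pi, \lambda' \pi] = [\nu, \lambda'] \circ [\pi]$. This equals $[\pi]$ by lemma \ref{rotation}. \qed

\begin{theorem} \label{freeproduct}
Let $G = G_0 * G_1$ be a free product of discrete quantum groups, and let $A$ be a separable
$G$-$C^*$-algebra. If $A \cong 0$ in $KK^{G_0}$ and in $KK^{G_1}$, then $A \cong 0$ in $KK^G$.
\end{theorem}
\proof By property a) we have $B_i \cong 0$ in $KK^{\hat{G}_i}$, and by property b) also in
$KK^{\hat{G}}$. Since $A \cong 0$ in $KK$, the algebra $A$ with the trivial coaction is zero in
$KK^{\hat{G}}$ as well. Proposition \ref{threeterms} now gives $[\pi] = 0$.

On the other hand, $V_i$ contains $A$ as a summand, so it is an equivariant Morita equivalence between
$\KH(V_i)$ and $A$. Hence the ideal in \eqref{toeplitz} is zero in $KK^{\hat{G}}$, and $[\pi]$ is
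invertible by property c). It follows that $B \cong 0$ in $KK^{\hat{G}}$. By Baaj-Skandalis duality,
$A \cong 0$ in $KK^G$. \qed

\section{The Baum-Connes conjecture and free quantum groups} \label{secbc}

In this section we prove the main theorem. For a discrete quantum group $G$, let $\TI \subset KK^G$ be the
class of algebras $C_0(G) \otimes D$ with the translation action on the first factor. Let
$\langle \TI \rangle$ be the localising subcategory generated by $\TI$.

\begin{definition}
A discrete quantum group $G$ has the $\TI$-strong Baum-Connes property if $\langle \TI \rangle = KK^G$.
\end{definition}

Meyer's theory of complementary subcategories, see theorem 3.21 in \cite{Meyer}, provides the following
two facts. If $N \in KK^G$ is zero in $KK$, then $KK^G(P, N) = 0$ for all $P \in \langle \TI \rangle$.
Moreover, every $A \in KK^G$ lies in an exact triangle $\Sigma N \to P \to A \to N$ with $P$ and $N$ of
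this kind. Hence the $\TI$-strong Baum-Connes property is equivalent to the condition
\begin{equation} \label{criterion}
A \cong 0 \text{ in } KK \quad \Longrightarrow \quad A \cong 0 \text{ in } KK^G
\qquad \text{for all } A \in KK^G.
\end{equation}

For $q \in (0,1]$ we put
$$
F_q = \begin{pmatrix} 0 & q^{1/2} \\ -q^{-1/2} & 0 \end{pmatrix}.
$$
Then $F_q \overline{F_q} = -1$, and $\FO(F_q)$ is the dual of $SU_q(2)$. We take the following results
from the literature.

\begin{theorem} \label{inputs}
\mbox{}
\begin{itemize}
\item[a)] The quantum group $\FO(Q)$ has the $\TI$-strong Baum-Connes property if $Q \in GL_n(\C)$ with
$n > 2$ and $Q \overline{Q} = \pm 1$, and also if $Q = F_q$ with $q \in (0,1]$.
\item[b)] If the duals of $G$ and $H$ are monoidally equivalent, then $G$ has the $\TI$-strong
Baum-Connes property if and only if $H$ has it.
\item[c)] For $i = 1,2$ let $P_i$ be an invertible matrix of size at least two with
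$\Tr(P_i^* P_i) = \Tr((P_i^* P_i)^{-1})$. If $\Tr(P_1^* P_1) = \Tr(P_2^* P_2)$, then the duals of
$\FU(P_1)$ and $\FU(P_2)$ are monoidally equivalent.
\end{itemize}
\end{theorem}

Part a) is due to Voigt \cite{Voigt}, and for $q = 1$ to Meyer and Nest \cite{MNcompact}; see also
theorem 5.1 in \cite{Voigtsurvey}. Part b) is the content of section 8 in \cite{Voigt}. The equivalence
$KK^{\hat{G}} \simeq KK^{\hat{H}}$ constructed there preserves trivial coactions, and these correspond to
$\TI$ under Baaj-Skandalis duality. Part c) is contained in corollary 6.3 of \cite{BdRV}.

Now assume $Q \overline{Q} = \pm 1$. Then $Q\, \overline{Q \overline{u} Q^{-1}}\, Q^{-1} = u$, so the
formula $\vartheta(u) = Q \overline{u} Q^{-1}$ defines an involutive Hopf $*$-automorphism $\vartheta$ of
$\C[\FU(Q)]$. We form the Hopf $*$-algebra $\C[\FU(Q)] \rtimes_\vartheta \Z/2$ by adjoining a group-like
self-adjoint unitary $z$ with $zxz = \vartheta(x)$. We also write $z$ for the generator of $\C[\Z/2]$.

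\begin{lemma} \label{indextwo}
If $Q \overline{Q} = \pm 1$, then $v \mapsto uz$ and $z \mapsto z$ define an isomorphism of Hopf
$*$-algebras
$$
\C[\FO(Q) * \Z/2] \cong \C[\FU(Q)] \rtimes_\vartheta \Z/2.
$$
\end{lemma}
\proof On the right hand side the matrix $uz$ is unitary, and
$Q\, \overline{uz}\, Q^{-1} = z \vartheta(u) = uz$. So the map is well-defined. On the left hand side the
matrices $vz$ and $Q\, \overline{vz}\, Q^{-1} = zv = z(vz)z$ are unitary. So $u \mapsto vz$ and
$z \mapsto z$ define an inverse. The comultiplications agree on the generators. \qed

\begin{theorem} \label{bcfu}
Let $P \in GL_n(\C)$ with $n > 1$. Then $\FU(P)$ has the $\TI$-strong Baum-Connes property.
\end{theorem}
\proof Rescaling $P$ does not change $\FU(P)$, so we may assume $\Tr(P^* P) = \Tr((P^* P)^{-1})$. By the
Cauchy-Schwarz inequality this number is at least $n \geq 2$. It therefore equals
$q + q^{-1} = \Tr(F_q^* F_q)$ for some $q \in (0,1]$. By parts b) and c) of theorem \ref{inputs} it is
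enough to verify \eqref{criterion} for $H = \FU(F_q)$.

Let $A$ be a separable $H$-$C^*$-algebra which is zero in $KK$, and put $G = \FO(F_q) * \Z/2$. By lemma
\ref{indextwo}, the formulas
$$
x \cdot (a,b) = (x \cdot a, \vartheta(x) \cdot b) \quad (x \in \C[H]), \qquad z \cdot (a,b) = (b,a)
$$
define a $\C[G]$-module structure on $A' = A \oplus A$ which satisfies \eqref{modulealgebra}. So $A'$ is
a $G$-$C^*$-algebra.

Since $A' \cong 0$ in $KK$, part a) of theorem \ref{inputs} and \eqref{criterion} give $A' \cong 0$ in
$KK^{\FO(F_q)}$. As a $\Z/2$-algebra, $A'$ equals $C(\Z/2) \otimes A$ with the translation action, so
$A' \cong 0$ in $KK^{\Z/2}$. Theorem \ref{freeproduct} yields $A' \cong 0$ in $KK^G$, and hence in
$KK^H$. As $A$ is an $H$-equivariant direct summand of $A'$, we conclude that $A \cong 0$ in $KK^H$. \qed

\medskip
We arrive at the theorem of Vergnioux and Voigt.

\begin{theorem} \label{main}
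Let $P_i \in GL_{m_i}(\C)$ with $m_i > 1$, and let $Q_j \in GL_{n_j}(\C)$ with $n_j > 2$ and
$Q_j \overline{Q_j} = \pm 1$. Then the free quantum group
$$
G = \FU(P_1) * \cdots * \FU(P_k) * \FO(Q_1) * \cdots * \FO(Q_l)
$$
has the $\TI$-strong Baum-Connes property.
\end{theorem}
\proof Every factor satisfies \eqref{criterion}, by theorem \ref{bcfu} or by part a) of theorem
\ref{inputs}. According to theorem \ref{freeproduct}, condition \eqref{criterion} passes to free products
of two factors. The claim follows by induction on $k + l$. \qed

\section{Consequences for $K$-theory} \label{seck}

The proof of the main theorem is complete. In this section we show that its principal application,
theorem 7.1 in \cite{VV}, does not require the Drinfeld double either. As in \cite{VV}, the idea is to
resolve $A$ over the representation ring, which is a free ring.

Let $G$ be as in \eqref{freeqg}. Let $L$ be the set of $2k + l$ irreducible corepresentations formed by
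the fundamental corepresentations of the factors and their conjugates. By \cite{BanicaO},
\cite{BanicaU} and \cite{Wang}, the set $\Irr(G)$ is the free monoid on $L$. For $s \in L$ and a word
$w$, the product $s \otimes w$ is the sum of $sw$ and at most one shorter word, and similarly for
$w \otimes s$. If $A$ is a $G$-$C^*$-algebra, we write $s_* \in KK(A,A)$ for the class of
$\alpha_s: A \to M_{\dim(s)}(A)$.

\begin{theorem} \label{pv}
Let $G$ be as in \eqref{freeqg} and let $A$ be a separable $G$-$C^*$-algebra. Then
$G \ltimes_\full A \to G \ltimes_\red A$ is a $KK$-equivalence, and there is an exact sequence
$$
\xymatrix{
\bigoplus_{s \in L} K_0(A) \ar[r]^-{\sigma} & K_0(A) \ar[r]^-{\iota_*} & K_0(G \ltimes_\red A) \ar[d] \\
K_1(G \ltimes_\red A) \ar[u] & K_1(A) \ar[l]_-{\iota_*} & \bigoplus_{s \in L} K_1(A) \ar[l]_-{\sigma}
}
$$
where $\sigma$ has the components $s_* - \dim(s)$. In particular, $K_0(C^*_\red(G)) = \Z[1]$ and
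$K_1(C^*_\red(G)) \cong \Z^{2k + l}$.
\end{theorem}
\proof For the first claim we argue as in \cite{Voigt}. The two crossed products are exact functors
$KK^G \to KK$ which preserve countable direct sums. The canonical map between them is invertible on
$\TI$, and hence on $\langle \TI \rangle = KK^G$.

Put $B = G \ltimes_\red A$, and give $A$ the trivial coaction of $C^*_\red(G)$. For $s \in L$ of
dimension $n$ let $[s] \in KK^{\hat{G}}(A,A)$ be the class of $\C^n \otimes A$ with the coaction
$\xi_j \otimes a \mapsto \sum_i \xi_i \otimes a \otimes s_{ij}$, where $\xi_1, \dots, \xi_n$ is the
standard basis. We have
$$
s(1 \otimes a) = \alpha_s(a)s, \qquad \delta(s_{ij}) = \sum_r s_{ir} \otimes s_{rj}.
$$
So multiplication by $s$ on $\C^n \otimes B$ is an isomorphism between the cycles for $\iota \circ [s]$
and $\iota \circ s_*$. Thus the morphism $d: \bigoplus_{s \in L} A \to A$ with components $s_* - [s]$
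satisfies $\iota \circ d = 0$ in $KK^{\hat{G}}$. It follows that $\iota$ factors through a morphism
$f: C \to B$, where $C$ is the cone of $d$. We claim that $f$ is invertible.

Let $J: KK^{\hat{G}} \to KK$ be the crossed product by $\hat{G}$. By Baaj-Skandalis duality and
\eqref{criterion}, $J$ detects zero objects. Being exact, it also detects isomorphisms. In $KK$ we have
$$
J(A) = C_0(G) \otimes A \cong \bigoplus_{w \in \Irr(G)} A,
$$
with inclusions $e_w: A \to J(A)$ given by minimal projections of $C_0(G)$. The map $J(s_*)$ acts by
$s_*$ on every summand, and $J([s])$ is multiplication by $s$ in the representation ring. The side on
which $s$ multiplies plays no role, and we write it on the left. On the summand indexed by $(s,w)$, the
map $J(d)$ is therefore $-e_{sw}$ plus terms involving shorter words.

The assignment $(s,w) \mapsto sw$ is a bijection onto the set of nonempty words. Hence
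$$
(J(d), e_\epsilon): \Big(\bigoplus_{s \in L} J(A)\Big) \oplus A \to J(A)
$$
is triangular with diagonal entries $\pm 1$. It is invertible, the inverse being given on each summand
by a finite geometric series. So $e_\epsilon$ induces an isomorphism $A \cong J(C)$. Its composition with
$J(f)$ is $J(\iota) \circ e_\epsilon$. This is the corner embedding of $A$ into
$J(B) \cong \KH(l^2(G)) \otimes A$, which is invertible. Thus $J(f)$ is invertible, and so is $f$.

We obtain an exact triangle $\Sigma B \to \bigoplus_{s \in L} A \to A \to B$ with the maps $d$ and
$\iota$. Forgetting the coactions turns $[s]$ into $\dim(s)$, and applying $K$-theory gives the exact
sequence. For $A = \C$ we have $\sigma = 0$, which yields the last assertion. \qed

\end{document}
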